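# Finite lifetime of spin-orbit-coupling induced localization in an expanding Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the expansion of a spin-orbit coupled Bose-Einstein condensate at and near the transition between the single-minimum and plane-wave phases, where effective-mass hydrodynamics predicts a frozen cloud. The usual scaling law is replaced by an explicit cubic map, which gives the density and spin profiles for any harmonic trap. The localization lasts only for a time of order $E_r/(\mu_0\omega)$, where $E_r$ is the recoil energy, $\mu_0$ the chemical potential and $\omega$ the trap frequency. The critical cloud then expands ballistically, with a speed proportional to $\mu_0^{3/2}$, and develops an $|x|^{-2/3}$ peak. We prove that the coupled Gross-Pitaevskii equations obey this law in a joint limit of large Thomas-Fermi clouds and small $\mu_0/E_r$, uniformly up to times exponentially long in $E_r/\mu_0$.

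## I. Introduction

Time-of-flight images of large condensates are usually interpreted through scaling solutions, in which the Thomas-Fermi parabola keeps its shape while its radii grow [1–3]. Raman-induced spin-orbit coupling [4–6] changes the dispersion along one axis $x$. At a critical Raman coupling $\Omega_c$, the effective mass $m^*$ along this axis diverges.

Qu, Pitaevskii and Stringari [7] extended the scaling solution to this system by keeping terms up to second order in the velocity. Their solution does not expand along $x$ at $\Omega_c$, an effect they described as localization. Their simulations also showed residual spreading and a non-parabolic profile, which they fitted with an exponential-like function. They attributed these deviations to the momentum dependence of the effective mass, but did not calculate them.

The quadratic theory was later extended to synthetic magnetic fields [8], and an effective localization was reported in simulations of spin-1 condensates [9]. Expansion with the full dispersion has been studied mainly in connection with negative masses, self-interference and shock waves [10–12]. To our knowledge, the interacting critical expansion has not been solved beyond the quadratic theory.

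Here we show that the layer of atoms initially at $\xi$ moves to $b_x(t)\xi+c_x(t)\xi^3$, with explicit coefficients. The first term is the result of Ref. [7]. The second ends the localization, however small the spin polarization is. Sections II and III obtain the law from hydrodynamics and discuss its consequences. Section IV proves it from the two-component Gross-Pitaevskii (GP) equations, without assuming hydrodynamics or discarding the upper branch.

## II. Hydrodynamic formalism

We use the model of Ref. [7],

$$H_{\rm sp}=\frac{(p_x-\hbar k_0\sigma_z)^2+p_y^2+p_z^2}{2m}-\frac{\Omega}{2}\sigma_x ,\tag{1}$$

with a spin-independent contact repulsion $g$. Here $E_r=\hbar^2k_0^2/2m$ and $\Omega\ge\Omega_c=4E_r$. The $N$ atoms start in a ground state of a harmonic trap, with Thomas-Fermi chemical potential $\mu_0$ and radii $R_\mu=(2\mu_0/m\omega_\mu^2)^{1/2}$. Define

$$\eta=\frac{\mu_0}{E_r},\quad w=\frac{\Omega}{\Omega_c},\quad \lambda^2=\frac m{m^*}=1-\frac1w,\quad \nu=\lambda^2+\eta,\quad h=\frac{\hbar\omega_x}{2\mu_0}.$$

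We measure each coordinate in units of its radius, energies in units of $2\mu_0$ and densities in units of $2\mu_0/g$. We set $\tau=\omega_xt$ and $\gamma_j=\omega_j/\omega_x$, where $j=y,z$. After release, the GP equations read

$$ih\,\partial_\tau\psi=\Big[H_x+\tfrac12\sum_j\gamma_j^2p_j^2+n\Big]\psi,\qquad H_x=\frac{p^2}2+\frac w\eta(1-\sigma_x-\kappa\sigma_z).\tag{2}$$

Here $p=-ih\partial_x$, $p_j=-ih\partial_j$ and $\kappa=\sqrt\eta\,p/w$. The density $n=|\psi|^2$ has integral $4\pi/15$, and the spin density is $s_z=\psi^\dagger\sigma_z\psi$.

The branches of $H_x$ are $\varepsilon_\pm=p^2/2+(w/\eta)(1\pm\sqrt{1+\kappa^2})$. The lower branch and its group velocity are

$$\varepsilon\equiv\varepsilon_-=\frac{\lambda^2p^2}{2}+\frac w{2\eta}\big(\sqrt{1+\kappa^2}-1\big)^2,\qquad v\equiv\varepsilon'=\lambda^2p+\frac\eta2p^3+O(\nu^2),\tag{3}$$

where the expansion holds for bounded $p$. The hydrodynamic equations of this branch [10], for the density and the phase $S/h$, are

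$$\begin{aligned}&\partial_\tau n+\partial_x[n\,v(\partial_xS)]+\sum_j\gamma_j^2\partial_j(n\,\partial_jS)=0,\\&\partial_\tau S+\varepsilon(\partial_xS)+\tfrac12\sum_j\gamma_j^2(\partial_jS)^2+n=0 .\end{aligned}\tag{4}$$

The quadratic theory keeps only the first term of $v$. When $\lambda^2\lesssim\eta$, the second is at least as important.

## III. Expansion dynamics

We first give a formal solution for $\nu\ll1$. At times $\tau\ll1/\nu$ the atoms hardly move along $x$, and each slice expands as a two-dimensional gas. Let

$$\ddot b_j=\frac{\gamma_j^2}{\beta b_j},\qquad \beta=b_yb_z,\qquad a_j=\frac{\dot b_j}{b_j},\qquad\theta(\tau)=\int_0^\tau\frac{d\tau'}{\beta(\tau')},\tag{5}$$

with $b_j(0)=1$ and $\dot b_j(0)=0$. Without the terms in $\varepsilon$ and $v$, Eqs. (4) are solved inside the cloud by

$$n=\frac1{2\beta}\Big(1-x^2-\sum_j\frac{x_j^2}{b_j^2}\Big),\qquad S=\sum_j\frac{a_jx_j^2}{2\gamma_j^2}-\frac\theta2(1-x^2).$$

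The slice at $x=\xi$ therefore acquires the momentum $\theta\xi$. This happens in a time of order one, after which the gas is dilute. The slice moves with velocity $v(\theta\xi)$, so its position is

$$X_0(\xi,\tau)=b_x\xi+c_x\xi^3,\qquad b_x=1+\frac m{m^*}\int_0^\tau\theta\,d\tau',\qquad c_x=\frac{\mu_0}{2E_r}\int_0^\tau\theta^3d\tau'.\tag{6}$$

At $x=X_0(\xi,\tau)$, with $|\xi|\le1$, the number of atoms per unit physical length and the polarization are

$$n_{1}(x)=\frac{15N}{16R_x}\,\frac{(1-\xi^2)^2}{b_x+3c_x\xi^2},\qquad \frac{s_z}{n}=\sqrt\eta\;\theta\,\xi .\tag{7}$$

For a spherical trap, $\theta=\arctan\tau$. Setting $c_x=0$ then recovers the near-critical solution of Ref. [7].

Consider a spherical trap of frequency $\omega$. At long times, the edge of the profile (7) moves with the speed

$$V=\sqrt{\frac{2\mu_0}m}\left[\frac\pi2\,\frac m{m^*}+\frac{\pi^3}{16}\,\frac{\mu_0}{E_r}\right].\tag{8}$$

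At $\Omega_c$ this is nonzero and scales as $N^{3/5}$, whereas the transverse speed scales as $N^{1/5}$. The lifetime of the localization is

$$t_d=\frac{R_x}V=\frac{16}{\pi^3}\,\frac{E_r}{\mu_0\,\omega}.\tag{9}$$

For $t\gg t_d$ one has $c_x\simeq t/t_d$. In the range $c_x^{-1/2}\ll|x|<c_x$, the critical profile becomes

$$n_1(x)\simeq\frac{5N}{16R_x}\,\frac{\big(1-|x/c_x|^{2/3}\big)^2}{c_x^{1/3}\,|x|^{2/3}}.\tag{10}$$

The fraction of this profile inside the initial radius decays as $\frac{15}8(t_d/t)^{1/3}$, while the central value in Eq. (7) stays constant. This persistent peak makes a ballistic cloud look localized.

Equation (7) can be compared with the published simulation at $\Omega_c$, for which $\eta\approx0.2$, $N=10^5$ and $R_x=8.46\,\mu$m. At $\tau=9.4$, Ref. [7] fitted the density by $9750\exp(-|x|^{1.17}/0.6)$. Read in atoms per micrometre, this fit integrates to approximately $N$. Equation (6) gives $c_x=2.02$, and direct evaluation yields the following densities in the same unit.

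| $x$ | 0 | 0.28 | 0.75 | 1.60 |
|---|---|---|---|---|
| Fit to the simulation [7] | 9750 | 6680 | 2950 | 540 |
| Eq. (7), no free parameter | 11080 | 7060 | 2480 | 480 |
| Frozen parabola [7] | 11080 | 9390 | 2080 | 0 |

Since $\eta=0.2$ is not very small, this comparison is only indicative. The precise result is the following. Let $N_<(x,\tau)$ be the number of atoms to the left of the plane $x$, and let $S_<(x,\tau)$ be the difference between the two spin populations there.

**Theorem.** *Fix $\gamma_y,\gamma_z>0$, and let $\psi$ solve Eq. (2) starting from a trapped ground state. Let $h,\nu\to0$ with $h^2\ln(1/h)/\nu\to0$, the ratio $\lambda^2/\eta\ge0$ being arbitrary. Then, uniformly for $|\xi|\le1$ and $0\le\tau\le e^{1/\eta}$,*

$$\begin{aligned}\frac{N_<(X_0(\xi,\tau),\tau)}N&=\frac{15}{16}\int_{-1}^\xi(1-q^2)^2dq+o(1),\\ \frac{S_<(X_0(\xi,\tau),\tau)}{N\sqrt\eta}&=-\frac5{32}\,\theta(\tau)(1-\xi^2)^3+o(1).\end{aligned}\tag{11}$$

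These are the integrated forms of Eq. (7).

## IV. Derivation from the Gross-Pitaevskii equations

We use a modulated energy [13,14], which measures the distance from a reference flow. We then use nearly conserved observables, in the spirit of the propagation estimates of Ref. [15]. The main difficulty is that the kinetic energy along $x$ is only of order $\nu$, so the accumulated errors must be small compared with $\nu$.

Fix a small $\delta>0$. The symbol $o(\cdot)$ refers to the limit in the theorem at fixed $\delta$, and $h,\nu$ are taken sufficiently far along this limit. Constants $C$, and those implied by $\lesssim$, are independent of $\delta$, while $C_\delta$ may depend on it. A term is *negligible* if the time integral of its modulus is $o(\nu)$. Averages are not normalized.

A gauge transformation turns the spin-orbit term into a smooth bounded matrix potential. By the standard theory of the repulsive cubic equation [16], the solution is global and keeps the regularity and spatial decay needed below.

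Put $T=1+\nu\tau$ and $a=a_y+a_z=\dot\beta/\beta$. By Eq. (5), each $\dot b_j$ increases to a finite positive limit. Hence $\beta$ is comparable to $1+\tau^2$, $\theta$ is bounded, and $\tau a\to2$.

### A. The lower branch

The curvature $\varepsilon''=1-w^{-1}(1+\kappa^2)^{-3/2}$ is a nonnegative, increasing, concave function of $p^2$. Therefore

$$0\le p\varepsilon'''\le2\varepsilon'',\qquad \varepsilon''(sp)\ge s^2\varepsilon''(p)\quad(|s|\le1).\tag{12}$$

Integration gives $p^2\varepsilon''\le3pv\le12\varepsilon$. Moreover $\nu\min(1,p^2)\lesssim\varepsilon''\lesssim\nu(1+p^2)$, $|\varepsilon'''|\le3\eta|p|$, and the higher derivatives are $O(\eta)$. The weights $M_-=\nu+\varepsilon$ and $M_+=1+p^2$ thus satisfy

$$M_-\gtrsim\nu(1+p^2),\qquad|\partial_p^k\varepsilon_\pm|\lesssim\frac{M_\pm}{1+|p|}\quad(k\ge1).\tag{13}$$

For two momenta $p,P$, put $d=p-P$ and

$$\begin{aligned}B&=\varepsilon(p)-\varepsilon(P)-v(P)d=\int_P^p(p-q)\varepsilon''(q)\,dq,\\ Q&=v(p)-v(P)-\varepsilon''(P)d=\int_P^p(p-q)\varepsilon'''(q)\,dq.\end{aligned}$$

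For $0<\alpha\le1$ we claim

$$|d|\lesssim\alpha+\frac B{\nu\alpha^3},\qquad|Q|\lesssim\frac B\alpha+\nu\alpha^3,\qquad PQ\le3B.\tag{14}$$

The first bound holds because $B$ is convex in $p$, vanishes at $d=0$, and is $\gtrsim\nu\alpha^4$ at $|d|=\alpha$. For the second, splitting the integral at $|q|=\alpha$ gives $|Q|\le2B/\alpha+6\eta\alpha^2|d|$, and we apply the first.

For the third, take $P>0$ by symmetry. If $p\ge P$, Eq. (12) gives $PQ\le2B$. If $p<P$, write $Q=\int_p^P[\varepsilon''(P)-\varepsilon''(q)]\,dq$. For $|p|\le P$, the bound $\varepsilon''(q)\ge\varepsilon''(P)q^2/P^2$ yields

$$3B-PQ\ge\frac{\varepsilon''(P)}{12P^2}\,d^2\,(6P^2+8Pd+3d^2)\ge0 .$$

As $p$ decreases below $-P$, $Q$ decreases and $B$ increases. This proves Eq. (14).

### B. The reference flow

Choose a smooth odd function $\chi$ with $0\le\chi'\le1$, equal to $\xi$ for $|\xi|\le2$ and constant for $\xi\ge3$. Define

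$$X(\xi,\tau)=\zeta(\tau)\,\xi+\int_0^\tau v\big(\theta(\tau')\chi(\xi)\big)\,d\tau',\qquad\zeta=(1+\delta^5\nu\tau)^{3/4}.\tag{15}$$

The factor $\zeta$ keeps the flow smooth near the central peak. Let $\xi(x,\tau)$ be the inverse map, and set

$$P=\theta\chi(\xi),\qquad u=v(P),\qquad L=uP-\varepsilon(P)\ge0.$$

Primes on these fields denote $\partial_x$. Then $|u|\lesssim\nu$, $dL=P\,du$, and

$$\partial_\tau u+uu'=\frac{\varepsilon''(P)\chi(\xi)}\beta-\dot\zeta\,\xi u'.\tag{16}$$

We have $u'=\partial_\xi v(\theta\chi)/\partial_\xi X$, so $0\le u'\lesssim\nu$. Equation (12) also gives $u'\le\theta^3/\int_0^\tau\theta^3d\tau'$, which is asymptotic to $1/\tau$. Hence

$$0\le u'\lesssim\nu/T,\qquad u'\le0.55\,a+C/\beta.\tag{17}$$

Finally, $\partial_\xi X\ge(\delta^5T)^{3/4}$, and the higher derivatives of $X$ are $O(T)$. Differentiating the inverse map gives

$$|\partial_x^k\xi|\le C_{\delta,k}\,T^{-1/4-k/2}\quad(k\ge1).\tag{18}$$

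The same bound holds for $P$, $u/\nu$ and $L/\nu$.

### C. Evolution of observables

As in the Foldy-Wouthuysen transformation [17], we diagonalize $H_x$ by writing $\psi=U\varphi$, with $U=\exp(\frac i2\sigma_y\arctan\kappa)$. The components $\varphi_\mp$ with $\sigma_x=\pm1$ belong to the branches $\varepsilon_\mp$. We denote averages in these components by $\langle\cdot\rangle_\mp$ and use Weyl ordering.

We need two standard facts. They follow from the composition, boundedness and sharp Gårding theorems (Ref. [18], Theorems 4.18, 4.23 and 4.32) after conjugation by $M_\pm^{-1/2}$. Equation (13) makes the constants uniform in $\eta$ and $w$.

1. If a symbol $q(x,p)\ge0$ obeys $|\partial_x^i\partial_p^kq|\le C_{ik}\Lambda\,l^{-i}M_\pm$ for all $i,k$, with $l\ge1$, then $\langle q\rangle_\pm\ge-C\Lambda(h/l)\langle M_\pm\rangle_\pm$.
2. Let $A=u(x)p+F(x)$, where $u''$, $F''$ and their derivatives are $O(\Lambda)$. Then the averages of $(i/h)[\varepsilon_\pm,A]$ and $\varepsilon_\pm'\partial_xA$ differ by at most $Ch\Lambda\langle M_\pm\rangle_\pm$.

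We will have $\langle M_\pm\rangle_\pm\lesssim\nu$. In time derivatives, fact 1 is applied to two kinds of symbols. Some carry a factor $1/\beta$, and we take $l=1$. The others have $\Lambda=C_\delta\nu T^{-3/4}$ and $l=\sqrt T$, by Eq. (18). Fact 2 is applied with $\Lambda=C_\delta(\beta^{-1}+\nu T^{-5/4})$.

All these errors are bounded by $C_\delta h\nu(\beta^{-1}+\nu T^{-5/4})$, which is negligible. We may therefore use pointwise inequalities between these symbols inside averages.

The interaction is local in $\psi$ rather than in $\varphi$. Write $\kappa=-i\ell\partial_x$, with $\ell=h\sqrt\eta/w=o(\nu)$. For a multiplier $\mathsf m(\kappa)$ with $\mathsf m''\in H^1(\mathbb R)$, Taylor expansion of $F$ in the kernel of the commutator gives

$$[\mathsf m(\kappa),F]=-i\ell F'\mathsf m'(\kappa)+O(\ell^2\|F''\|_\infty).$$

This holds in operator norm on $L^2$ and $L^4$, because the Fourier transform of $\mathsf m''$ is integrable. Likewise $[U,F]=O(\ell\|F'\|_\infty)$.

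Apply the expansion to $U$ and $\kappa U$, using $[U,u]p=[Up,u]+ihUu'$. Since $U^\dagger$ is bounded on $L^4$ by Mikhlin's multiplier theorem, we obtain

$$\frac{UAU^\dagger-A}h=\frac{\sqrt\eta}{2w}F'\sigma_y+G,$$

$$G=\frac{\sigma_y}2\Big[u'\frac\kappa{1+\kappa^2}-\frac{\sqrt\eta}wF'\frac{\kappa^2}{1+\kappa^2}\Big]+O\big(h\sqrt\eta\,\|u''\|_\infty+h\eta\|F''\|_\infty\big).\tag{19}$$

The term $F'\sigma_y$ commutes with $n$, and $G$ is Hermitian. For any such $A$, therefore,

$$\frac{d\langle A\rangle_\varphi}{d\tau}=\sum_\pm\Big\langle\partial_\tau A+\frac ih[\varepsilon_\pm,A]\Big\rangle_\pm+\frac12\int u'n^2+\mathcal R,\qquad|\mathcal R|\le2\int|\psi|^3|G\psi|.\tag{20}$$

### D. The energy estimate

Put $\Phi(x)=\int_0^x\chi$ and

$$W=\frac1\beta\Big(\frac12-\Phi-\sum_j\frac{x_j^2}{2b_j^2}\Big),\qquad W_\pm=\max(\pm W,0),\qquad\rho=n-W_+.$$

The function $W_+$ has the same integral as $n$, and its support has volume $O(\beta)$. Thus $\|\rho\|_1\lesssim\min(1,\sqrt\beta\,\|\rho\|_2)$. Also $\|W_+\|_2^2\propto1/\beta$. Define

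$$\mathcal E_j=\tfrac12\big\|(\gamma_jp_j-a_jx_j/\gamma_j)\psi\big\|_2^2,\qquad\mathcal E_I=\int\big(\tfrac12\rho^2+nW_-\big),\qquad\mathcal E_\pm=\langle\varepsilon_\pm-up+L\rangle_\pm,$$

$$Y=\mathcal E_y+\mathcal E_z+\mathcal E_I+\mathcal E_-+\mathcal E_++\frac{\langle\Phi\rangle_\varphi-\langle\Phi\rangle_\psi}\beta+\nu\delta^4 .\tag{21}$$

The term containing $\Phi$ is $O(\ell/\beta)$. Equation (13) gives $\langle\varepsilon\rangle_-\le2\mathcal E_-+C\nu$. Since $\mathcal E_-=\langle B\rangle_-$, fact 1 then gives $\mathcal E_-\ge-o(\nu)$. Also $\mathcal E_+\ge\frac12\langle\varepsilon_+\rangle_+$, because $\varepsilon_+\ge p^2/2+2/\eta$.

Hence $Y$ bounds the modulus of each of the five energies. As long as $Y\le\nu$,

$$\langle M_-\rangle_-\lesssim\nu,\quad\langle M_+\rangle_+\lesssim Y,\quad\|\varphi_+\|_2^2\le\eta Y,\quad\|p\psi\|_2\lesssim1,\quad\|\rho\|_2^2\le2\mathcal E_I\le2Y.\tag{22}$$

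*Initial value.* Let $W^0=(1-r^2)/2$. Up to a constant, the trapped energy is the average of $H_x+\frac12\sum_j\gamma_j^2p_j^2$ plus $\int[\frac12(n-W^0_+)^2+nW^0_-]$. This expression bounds the sum of the five energies at $\tau=0$, because $\Phi\le x^2/2$.

Take a trial state with $\sigma_x=1$ and amplitude proportional to $W_+^0(W_+^0+h)^{-1/2}$. Its kinetic energy is $O(h^2\ln(1/h))$, the familiar surface contribution [19]. It has the same support as $W^0_+$, and its density differs from $W_+^0$ by $O(h)$. The ground state has no greater energy, so $Y(0)\lesssim\nu\delta^4$.

*Time derivative.* Let $A=up-L-\Phi/\beta$ and $D_j=(x_jp_j+p_jx_j)/2$. Conservation of energy and atom number gives

$$Y=\text{const}+\frac{\text{const}}\beta-\langle A\rangle_\varphi+\sum_j\Big[\frac12\Big(\frac{a_j^2}{\gamma_j^2}+\frac1{\beta b_j^2}\Big)\langle x_j^2\rangle-a_j\langle D_j\rangle\Big].$$

The transverse virial identities are $d\langle x_j^2\rangle/d\tau=2\gamma_j^2\langle D_j\rangle$ and $d\langle D_j\rangle/d\tau=\gamma_j^2\langle p_j^2\rangle+\frac12\int n^2$. Combining them with Eqs. (5), (16) and (20), we find, up to negligible terms,

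$$\begin{aligned}\dot Y={}&-2\sum_ja_j\mathcal E_j-a\mathcal E_I-\int\big(\tfrac12u'n^2+nu\,\partial_xW\big)-\mathcal R\\&+\sum_\pm\Big\langle\dot\zeta\,\xi u'(p-P)-K_\pm+\frac{Z_\pm}\beta\Big\rangle_\pm,\end{aligned}\tag{23}$$

where

$$K_\pm=u'(p-P)(\varepsilon_\pm'-u),\qquad Z_\pm=(\varepsilon_\pm'-u)\chi(x)-(p-P)\varepsilon''(P)\chi(\xi).$$

The first two terms in Eq. (23) are nonpositive. We estimate the others in turn.

(i) Substitute $n=W_++\rho$ in the integral. The part independent of $\rho$ is $\frac12\int\partial_x(uW_+^2)=0$, and the quadratic part has the favorable sign. The linear part is at most

$$C\frac\nu T\sqrt{\frac\nu\beta}+C\frac\nu\beta\min(1,\sqrt{\beta\nu}).$$

Its time integral is $O(\nu^{3/2}\ln(1/\nu))$, so it is negligible.

(ii) The multiplier $\kappa/(1+\kappa^2)$ has norm $1/2$ on $L^2$. Its kernel has modulus $e^{-|x|/\ell}/2\ell$, so its norm on $L^\infty$ is at most one. By interpolation, its norm on $L^4$ is at most $2^{-1/2}$. Thus

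$$\|G\|_{4\to4}\le\|u'\|_\infty/\sqrt8+C_\delta\sqrt\eta\,(\nu/T+1/\beta).$$

Equation (3) implies $\kappa^4/(1+\kappa^2)^2\lesssim\eta\varepsilon$. Equations (19) and (22) then give $\|G\psi\|_2\lesssim\nu^{3/2}+C_\delta h\nu$.

In the region $n\le10W_+$, the contribution to $\mathcal R$ is at most $C\|G\psi\|_2/\beta$, which is negligible. Elsewhere $n\le10\rho/9$, and Hölder's inequality bounds the contribution by

$$2(10/9)^{3/2}\,\|G\|_{4\to4}\,\|\rho\|_2^{3/2}\big(\|\rho\|_2^{1/2}+C\beta^{-1/4}\big).$$

The part containing $\beta^{-1/4}$ integrates to at most $C_\delta\nu^{5/4}$. For the other part, use Eq. (17), the bound $\nu/T\lesssim a+1/\beta$, and $0.55\sqrt2\,(10/9)^{3/2}<0.92$. This gives

$$|\mathcal R|\le(0.95\,a+C/\beta)\,\mathcal E_I+\text{negligible terms}.$$

(iii) Since $|\xi|\le3$ on the support of $u'$, the term containing $\dot\zeta$ is $O(\dot\zeta\nu/T)$. Its time integral is $\lesssim\nu\delta^5\ln(1/\delta)\lesssim\nu\delta^4$.

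(iv) In the upper branch, $K_+\ge u'[\frac12(1+p^2)-C]$ and $|Z_+|\lesssim M_+$. By Eq. (22), these terms contribute at most

$$-\tfrac12\langle u'(1+p^2)\rangle_++C(\eta\nu/T+1/\beta)Y.$$

(v) In the lower branch, $K_-\ge0$ by convexity, and

$$Z_-=\chi(\xi)Q+(v(p)-u)[\chi(x)-\chi(\xi)].$$

The second part is $O(M_-\min(1,\nu\tau))$ and gives a negligible contribution. For the first part we use Eq. (14) and $\dot\theta=1/\beta$:

$$\frac{\chi(\xi)Q}\beta\le\begin{cases}C\dot\theta\,(B/\delta+\nu\delta^3),&\theta\le\delta,\\[2pt]3\dot\theta B/\theta,&\theta>\delta.\end{cases}$$

Let $\Gamma$ be the coefficient of $B$ in this bound. Then $\exp\int_0^\infty\Gamma\,d\tau\lesssim\delta^{-3}$.

To collect the estimates, define

$$\mathcal D=a\mathcal E_I+\langle K_-\rangle_-+\langle u'(1+p^2)\rangle_+.$$

Each of its terms is nonnegative up to a negligible error. We have shown

$$\dot Y+\frac{\mathcal D}{20}\le\Big(\Gamma+\frac C\beta+\frac{C\eta\nu}T\Big)Y+J(\tau),\qquad\int|J|\,d\tau\lesssim\nu\delta^4.\tag{24}$$

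The integral of $\eta\nu/T$ up to $\tau=e^{1/\eta}$ is bounded. Gronwall's inequality therefore gives $Y\lesssim\delta^{-3}\nu\delta^4$. This step uses the fact that the constant 3 in Eq. (14) is smaller than 4.

For small $\delta$, the assumption $Y\le\nu$ thus persists by continuity. With $\tau_1=\nu^{-1/2}$, a further integration of Eq. (24) gives

$$Y(\tau)\lesssim\nu\delta\quad(0\le\tau\le e^{1/\eta}),\qquad\int_{\tau_1}^{e^{1/\eta}}|\mathcal D|\,d\tau\lesssim\nu\delta.\tag{25}$$

### E. Density and spin profiles

Let $f$ be a smooth step from 1 to 0, with $f'$ supported in $\alpha\le|\xi|\le2$. Implied constants may now depend on $f$.

For $\tau\le\tau_1$, Eq. (25) gives $\|\rho\|_1\lesssim\sqrt\delta$, while $f(\xi)-f(x)=O(\sqrt\nu)$. Hence $\langle f(\xi)\rangle_\psi$ is within $O(\sqrt\delta)$ of its initial Thomas-Fermi value.

For $\tau\ge\tau_1$, consider

$$A_f=\nu f(\xi)+\tilde u\,(p-P),\qquad\tilde u=\nu f'(\xi)/\theta.$$

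The second term cancels the first-order drift of the first. Indeed, $P=\theta\xi$ on the support of $f'$, and direct differentiation gives

$$(\partial_\tau+\varepsilon_\pm'\partial_x)A_f=\tilde u'(p-P)(\varepsilon_\pm'-u-\dot\zeta\xi)-\frac{\tilde u\,p}{\beta\theta}.$$

On this support, $u'=\theta\varepsilon''(P)\,\partial_x\xi\gtrsim\nu\,\partial_x\xi$. Therefore $|\tilde u'|\lesssim u'$. By Eq. (19), the two interaction terms in Eq. (20) for $A_f$ are bounded by $C(\nu/T)\|n\|_2^2\lesssim a\mathcal E_I+\nu/\beta$. Up to negligible terms,

$$\Big|\frac{d\langle A_f\rangle_\varphi}{d\tau}\Big|\lesssim|\mathcal D|+\frac{\dot\zeta\nu}T+\frac\nu\beta.$$

By Eq. (25), $\langle A_f\rangle_\varphi/\nu$ changes by only $O(\delta)$ after $\tau_1$.

The first bound in Eq. (14), with parameter $\delta^{1/4}$, and Eq. (22) show that $\langle f'(\xi)(p-P)\rangle_\varphi=O(\delta^{1/4})$. Replacing $\varphi$ by $\psi$ in the average of $f(\xi)$ costs $O(\ell)$. Thus, throughout $0\le\tau\le e^{1/\eta}$,

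$$\frac{\int f(\xi)\,n}{\int n}=\frac{15}{16}\int_{-1}^1f(q)(1-q^2)^2dq+O(\delta^{1/4}).\tag{26}$$

Choose finitely many such steps on a grid of spacing $\alpha$. Every sharp step with threshold $|\xi|\le1+\alpha$ lies between two of them whose Thomas-Fermi averages differ by $O(\alpha)$. The cumulative distribution of $\xi$ is therefore within $C\alpha+C_\alpha\delta^{1/4}$ of the Thomas-Fermi one, with $C$ independent of $\alpha$.

For $|\xi|\le2$, Eqs. (3) and (15) give $|X-X_0|\lesssim(\delta^5+\nu)T$. Increasing $\xi$ by $\alpha$ in this range increases $X$ by at least a constant times $\alpha^3T$. For small $\delta$ and $\nu$, it follows that

$$X(\xi-\alpha,\tau)\le X_0(\xi,\tau)\le X(\xi+\alpha,\tau)\qquad(|\xi|\le1).$$

Taking first the limit in the theorem, then $\delta\to0$, and then $\alpha\to0$ proves the first line of Eq. (11).

For the spin, use $U^\dagger\sigma_zU=(\sigma_z+\kappa\sigma_x)/\sqrt{1+\kappa^2}$. Its lower-branch element is exactly $\sqrt\eta\,[p-v(p)]$, and all other contributions are $O(\|\varphi_+\|_2)=O(\sqrt{\eta\nu})$. Commuting $U$ with $f(\xi)$ costs $O(h\sqrt\eta)$. Since $\varepsilon''\le1$, we have $v^2\le2\varepsilon$ and hence $\|v\varphi_-\|_2\lesssim\sqrt\nu$. Replacing $p$ by $P$ as above, we obtain

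$$\frac1{\sqrt\eta}\int f(\xi)\,s_z=\theta\int f(\xi)\chi(\xi)\,n+O(\delta^{1/4}).$$

The right-hand side is determined by the distribution of $\xi$ already found.

Finally, the $\sigma_x=-1$ component of $\psi$ has norm at most $\|\varphi_+\|_2+\|\kappa\varphi\|_2\lesssim\sqrt\eta$. On any slab $I$, therefore, $\int_I|s_z|\lesssim\sqrt\eta\,(\int_In)^{1/2}$. Smooth steps can again be replaced by sharp ones, which proves the second line of Eq. (11). ∎

## V. Conclusion

A diverging effective mass delays the expansion of a spin-orbit coupled condensate but does not stop it. The cubic law (6) contains the near-critical scaling solution of Ref. [7] as its early stage. It also determines the lifetime of the localization, the ballistic speed that follows, and the non-parabolic density and spin profiles.

The theorem is a limit statement about cumulative populations. It gives no error bar at a particular value of $\mu_0/E_r$, and it does not control the pointwise central density or the root-mean-square width. The plane-wave side of the transition requires a different argument, because the dispersion there is not convex.
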